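# A short proof of the virtual chamber bijection for supernormal configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoşten, Maclagan and Sturmfels proved that the virtual initial ideals of a supernormal vector configuration are in bijection with its virtual chambers. We give a closed formula for the inverse map and verify it directly. The proof is elementary and self-contained. It uses no total dual integrality, no vertices of fibre polyhedra and no Hilbert schemes.

## 1. The theorem

A configuration $B=\{b_1,\dots,b_n\}\subseteq\mathbb Z^m$ is *supernormal* if, for every $B'\subseteq B$, every lattice point of $\operatorname{cone}(B')$ is a nonnegative integer combination of $B\cap\operatorname{cone}(B')$. As in [HMS, §6], we assume that $B$ generates the group $\mathbb Z^m$. For supernormal $B$ this loses nothing: replace $\mathbb Z^m$ by its intersection with the linear span of $B$.

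For $z\in\mathbb R^m$ write $Bz=(b_1\cdot z,\dots,b_n\cdot z)$, and put $L=B\mathbb Z^m\subseteq\mathbb Z^n$. Let $A=(a_1,\dots,a_n)$ be a Gale dual of $B$. This is an integer $(n-m)\times n$ matrix whose integer kernel is $L$, and whose real kernel is therefore $B\mathbb R^m$. Inequalities between vectors are coordinatewise, and $v^+,v^-\ge0$ denote the positive and negative parts of $v=v^+-v^-$.

**Virtual initial ideals.** Let $k$ be a field, grade $k[x_1,\dots,x_n]$ by $\deg x^u=Au$, and let
$$J_B=\langle\, x^{v^+}-x^{v^-} : v\in L\,\rangle .$$
A monomial is *standard* for a monomial ideal $M$ if it is not in $M$. The ideal $M$ is a *virtual initial ideal* of $J_B$ if it has the Hilbert function of $J_B$. This means that $M$ has exactly one standard monomial in each degree $d\in A\mathbb N^n$.

**Virtual chambers.** A *complex* is a family $\Delta$ of subsets of $\{1,\dots,n\}$, called faces, that is closed under taking subsets. It is a *triangulation* of $A$ if the vectors $a_i$ $(i\in\sigma)$ are linearly independent for each face $\sigma$, and the relatively open cones $\{\sum_{i\in\sigma}p_ia_i : p_i>0\}$, for $\sigma\in\Delta$, partition $\operatorname{cone}(A)$. With the notation
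$$|\Delta|=\{p\in\mathbb R^n_{\ge0} : \operatorname{supp}p\in\Delta\},$$
this definition says exactly that
$$A:|\Delta|\longrightarrow\operatorname{cone}(A)\quad\text{is a bijection.}$$

A *virtual chamber* of $B$ is the set of complements of the maximal faces of a triangulation of $A$ (see [DHSS] and [HMS, Definition 6.1]). Virtual chambers and triangulations are thus the same data.

**The map.** For a monomial ideal $M$, let
$$\Delta(M)=\{\sigma : \text{every monomial with support contained in }\sigma\text{ is standard for }M\}.$$
We have $\sigma\in\Delta(M)$ if and only if $M\subseteq\langle x_i : i\notin\sigma\rangle$. So the complements of the maximal faces of $\Delta(M)$ index the minimal primes of $M$. Hence $M\mapsto\Delta(M)$ is the map of [HMS, Remark 6.3].

> **Theorem.** Let $B$ be supernormal. Then $M\mapsto\Delta(M)$ is a bijection from the virtual initial ideals of $J_B$ to the triangulations of $A$, that is, to the virtual chambers of $B$. Its inverse sends $\Delta$ to
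> $$M_\Delta=\langle\, x^{v^+} : v\in L,\ \operatorname{supp}v^+\notin\Delta\,\rangle. \tag{1}$$

In words, $M_\Delta$ is generated by those terms of the defining binomials of $J_B$ whose supports are non-faces.

## 2. Earlier proofs and what is new

Sturmfels [St, Theorem 10.10] introduced the map, which in general is neither injective nor surjective. He proved that it is bijective for unimodular configurations [St, Lemma 10.14]. Bijectivity for supernormal configurations is the main theorem of Hoşten, Maclagan and Sturmfels [HMS, Theorem 1.2]. I know of two earlier proofs.

The original proof works with *tight* degrees, those whose monomials have no common factor. It has three parts.

1. Tight degrees give totally dual integral systems, and hence integral polyhedra [HMS, Theorem 3.6 and Lemma 4.4]. This uses two results from integer programming [Sch, Theorem 22.5 and Corollary 22.1c].
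2. In such a degree the standard monomial is a vertex of the polyhedron [HMS, Lemma 6.5]. These vertices extend, by scaling and continuity, to a section of $A:\mathbb R^n_{\ge0}\to\operatorname{cone}(A)$. Sections whose images are order ideals correspond to triangulations [HMS, Lemma 6.6].
3. The inverse map is built from a section in the tight degrees. A divisibility lemma then handles the remaining degrees [HMS, Lemma 6.7].

Haiman and Sturmfels [HS, Corollary 5.9] proved that, for supernormal gradings, the toric Chow morphism induces an isomorphism of reduced schemes. They remark that this gives another proof of the bijection, as a statement about torus-fixed points. Their result is stronger, but it requires constructing the toric Hilbert scheme and the Chow morphism.

**What is new** is formula (1), which to my knowledge has not appeared before, and the direct proof it allows.

- Part 2 is not needed. Injectivity follows by cancelling the common factor of two monomials (Lemma 1).
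- The case distinction and divisibility lemma of part 3 are not needed. One inequality treats all degrees (the last step of Lemma 2).
- The two integer programming results in part 1 are replaced by the fact that a linear form which is integral on generators of $\mathbb Z^m$ is integral.

The proof also works for one triangulation at a time, under a weaker hypothesis (Corollary 4).

Some ingredients are borrowed, though all are proved here. Removing the common factor of all monomials of a degree, and noting that a constraint in the cone of the active constraints is then active, both come from [HMS]. Cancellation is a familiar device for these ideals; see [MT, §2]. Lemma 3 is the monomial case of [St, Theorem 10.10]. We prove it without any positivity assumption on the grading.

## 3. The proof

Supernormality is used only in Lemma 2.

**Lemma 1 (uniqueness).** *Let $\Delta$ be a triangulation of $A$. Let $x^u$ and $x^{u'}$ have the same degree, with $x^u\notin M_\Delta$. Then $u=u'$ in each of the following cases:*

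*(a) $x^{u'}\notin M_\Delta$;*

*(b) $x^{u'}\notin M$ for some virtual initial ideal $M$ with $\Delta(M)=\Delta$.*

*Proof.* Put $v=u-u'\in L$. Then $v^+\le u$, $v^-\le u'$ and $Av^+=Av^-$. Since $x^u\notin M_\Delta$, formula (1) gives $v^+\in|\Delta|$.

In case (a), likewise $v^-=(-v)^+\in|\Delta|$, and $A$ is injective on $|\Delta|$. In case (b), both $x^{v^+}$ and $x^{v^-}$ are standard for $M$: the first has support in $\Delta(M)$, and the second divides $x^{u'}$. In either case $v^+=v^-$, so $v=0$. ∎

**Lemma 2 (existence).** *Let $B$ be supernormal and let $\Delta$ be a triangulation of $A$. Then $M_\Delta$ has a standard monomial in every degree $d\in A\mathbb N^n$.*

*Proof.* Let $F=\{u\in\mathbb N^n : Au=d\}$, and define $g\in\mathbb N^n$ by $g_i=\min_{u\in F}u_i$. For any $u\in F$ we have $d-Ag=A(u-g)\in\operatorname{cone}(A)$. So there is $p\in|\Delta|$ with $A(g+p)=d$. We show that $p$ is integral and that $x^{g+p}$ is standard.

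Choose a maximal face $\sigma\supseteq\operatorname{supp}p$, and put $K_\sigma=\operatorname{cone}(b_i : i\notin\sigma)$. This cone spans $\mathbb R^m$. Indeed, if $b_i\cdot z=0$ for all $i\notin\sigma$, then $Bz$ is a linear relation among the independent vectors $a_i$ $(i\in\sigma)$, so $Bz=0$ and $z=0$. A full-dimensional cone contains arbitrarily large balls, so every vector of $\mathbb Z^m$ is a difference of two lattice points of $K_\sigma$. By supernormality,
$$\text{the vectors } b_j \text{ that lie in } K_\sigma \text{ generate the group } \mathbb Z^m. \tag{2}$$

*The vector $p$ is integral.* For each $u\in F$ there is $z_u\in\mathbb R^m$ with
$$u-g-p=Bz_u .$$
For $i\notin\sigma$ we have $b_i\cdot z_u=u_i-g_i\ge0$. So the linear form $z_u$ is nonnegative on $K_\sigma$. Hence, for each $b_j\in K_\sigma$,
$$0\le p_j\le u_j-g_j\qquad\text{for all }u\in F .$$
Choosing $u$ with $u_j=g_j$ gives $p_j=0$.

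Now fix any $u\in F$. For every $b_j\in K_\sigma$, the number $b_j\cdot z_u=u_j-g_j$ is an integer. By (2), $z_u\in\mathbb Z^m$. Thus $p=u-g-Bz_u$ is integral, and $g+p\in F$.

*The monomial $x^{g+p}$ is standard.* Suppose $v\in L$ and $v^+\le g+p$. Then $g+p-v\in F$, so $g+p-v\ge g$, that is, $v\le p$. Therefore $\operatorname{supp}v^+\subseteq\operatorname{supp}p\in\Delta$. So no generator in (1) divides $x^{g+p}$. ∎

The last lemma is the known fact that the map is well defined.

**Lemma 3.** *If $M$ is a virtual initial ideal, then $\Delta=\Delta(M)$ is a triangulation of $A$.*

*Proof. $A$ is injective on $|\Delta|$.* Suppose $p\ne q$ lie in $|\Delta|$ and $Ap=Aq$. Rational points are dense in the rational subspace $\{y\in\ker A : \operatorname{supp}y\subseteq\operatorname{supp}(p-q)\}$. Approximating $p-q$ there and clearing denominators gives a nonzero $v\in L$ with the same sign pattern as $p-q$. Then $\operatorname{supp}v^+\subseteq\operatorname{supp}p$ and $\operatorname{supp}v^-\subseteq\operatorname{supp}q$. So $x^{v^+}$ and $x^{v^-}$ are distinct standard monomials of the same degree, a contradiction.

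*$A$ maps $|\Delta|$ onto $\operatorname{cone}(A)$.* Let $N$ bound the exponents in a finite set of monomial generators of $M$. If $x^u$ is standard, then $\{i : u_i>N\}\in\Delta$, because a generator supported in this set would divide $x^u$.

Given $y\in\mathbb R^n_{\ge0}$ and $t>0$, let $x^u$ be the standard monomial of degree $A\lfloor ty\rfloor$. Replace by $0$ each coordinate of $u$ that is at most $N$. This gives $\bar u\in|\Delta|$ with
$$\|Ay-A(\bar u/t)\|\le\frac{N+1}{t}\sum_i\|a_i\| .$$
The set $A|\Delta|$ is a finite union of finitely generated cones, so it is closed. Letting $t\to\infty$ gives $Ay\in A|\Delta|$. ∎

**Proof of the Theorem.** By Lemma 3, the map takes values in the triangulations of $A$. Fix a triangulation $\Delta$. By Lemmas 1(a) and 2, $M_\Delta$ is a virtual initial ideal.

No generator in (1) is supported in a face of $\Delta$, so $|\Delta|\subseteq|\Delta(M_\Delta)|$. By Lemma 3, $A$ maps the larger set bijectively onto $\operatorname{cone}(A)$, as it does the smaller. So the two sets are equal, and $\Delta(M_\Delta)=\Delta$.

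Finally, let $M$ be any virtual initial ideal with $\Delta(M)=\Delta$. By Lemma 1(b), $M$ and $M_\Delta$ have the same standard monomial in every degree. Hence $M=M_\Delta$. ∎

*Remark.* The journal version of [HMS] imposes the supernormality condition only on pointed cones. The proof covers that definition too. A maximal face $\sigma$ has $n-m$ elements, so the full-dimensional cone $K_\sigma$ has $m$ generators and is pointed.

## 4. Consequences and an example

Supernormality entered only through (2). We have therefore also proved the following.

**Corollary 4.** *Let $B$ be any configuration that generates $\mathbb Z^m$. Let $\Delta$ be a triangulation of $A$ such that (2) holds for every maximal face $\sigma$. Then $M_\Delta$ is the unique virtual initial ideal that maps to $\Delta$.* ∎

This includes every unimodular triangulation, since there the vectors $b_i$ $(i\notin\sigma)$ already form a basis of $\mathbb Z^m$. Such triangulations were known to lie in the image of the map [St, MT].

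The corollary also covers cases that are neither unimodular nor supernormal. Take $B=\{(1,0),(1,1),(1,2),(1,4)\}$ and the chamber $\{12,13,14\}$. Each of its three cones contains the lattice basis $b_1,b_2$, so (2) holds.

Theorem 1.1 of [HMS] follows as well.

**Corollary 5.** *If $B$ is supernormal, the Gröbner fan of $J_B$ equals the chamber complex of $B$.*

*Proof.* Call $w\in\operatorname{cone}(B)$ generic if $z\cdot w\ne0$ for all nonzero $z\in\mathbb Z^m$. For generic $w$, the initial ideal
$$\operatorname{in}_w(J_B)=\langle\, x^{(Bz)^+} : z\in\mathbb Z^m,\ z\cdot w>0\,\rangle$$
is monomial, and hence is a virtual initial ideal. A set $\sigma$ is a non-face of its complex exactly when some $z\in\mathbb Z^m$ has $z\cdot w>0$ and $b_i\cdot z\le0$ for all $i\notin\sigma$. By Farkas' lemma, this means $w\notin\operatorname{cone}(b_i : i\notin\sigma)$.

So two generic vectors lie in the same chamber if and only if their initial ideals have the same complex. By the Theorem, this holds if and only if the initial ideals are equal. Generic vectors are dense in $\operatorname{cone}(B)$, so the two fans have the same maximal cones and coincide. ∎

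**Example.** Let $B$ consist of the vectors $(1,i,j)$ with $0\le i\le2$ and $0\le j\le1$, ordered as in [HMS, §6]. Then
$$L=\{(\alpha,\ \alpha+\beta,\ \alpha+2\beta,\ \gamma,\ \gamma+\beta,\ \gamma+2\beta) : \alpha,\beta,\gamma\in\mathbb Z\}.$$
The first non-regular virtual chamber listed there corresponds to the triangulation $\Delta$ with minimal non-faces $\{1,2\}$, $\{4,5\}$ and $\{3,6\}$.

If $v\in L$ has $v_1,v_2>0$, then $v_1\ge2$ or $v_3>0$. So $x^{v^+}$ is divisible by $x_1^2x_2$ or by $x_1x_2x_3$. These two monomials arise from $v=(2,1,0,0,-1,-2)$ and $v=(1,1,1,0,0,0)$. The non-face $\{4,5\}$ is symmetric, and $v=(-1,0,1,-1,0,1)$ gives $x_3x_6$. Formula (1) yields
$$M_\Delta=\langle\, x_1^2x_2,\ x_1x_2x_3,\ x_4^2x_5,\ x_4x_5x_6,\ x_3x_6\,\rangle,$$
which is the virtual initial ideal found in [HMS, §6].
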